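\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\eps}{\varepsilon}

\title{Subdivisions of oriented cycles in Hamiltonian digraphs:\\ the asymptotically optimal chromatic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be an oriented cycle of order $n$, and let $h(C)$ be the least integer such that every Hamiltonian digraph with chromatic number at least $h(C)$ contains a subdivision of $C$. Clearly $h(C)\ge n$. El Joubbeh proved $h(C)\le 3n$, confirming the Hamiltonian case of a conjecture of Cohen, Havet, Lochet and Nisse, and Alhakim and El Joubbeh lowered the bound to $2n$. In this paper, we prove that $h(C)=(1+o(1))n$, uniformly over all oriented cycles of order $n$, which determines the optimal constant. If all blocks of $C$ have length $o(n)$, the same bound holds for digraphs that only have a directed Hamiltonian path, where the previous bound was $12n-5$.

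\medskip
\noindent{\it AMS classification:} 05C15, 05C20, 05C38, 05C45\\
\noindent{\it Keywords:} Chromatic number; Hamiltonian digraphs; Oriented cycles; Subdivisions
\end{abstract}

\section{Introduction}

All graphs and digraphs here are finite and have no loops or parallel edges, but opposite arcs may occur. Adjacency, degrees and the chromatic number $\chi(D)$ of a digraph $D$ refer to its underlying graph. A digraph is \emph{Hamiltonian} if it has a spanning directed cycle. The \emph{blocks} of an oriented path or cycle are its maximal directed subpaths. A \emph{subdivision} is obtained by replacing arcs with directed paths. Thus subdividing an oriented cycle amounts to lengthening some of its blocks.

Bondy \cite{Bondy} proved that a strongly connected digraph with chromatic number $n\ge2$ has a directed cycle of length at least $n$. Thomason \cite{Thomason} proved that, for large $n$, a tournament of order $n$ contains every non-directed oriented cycle of order $n$. It is natural to ask how far the chromatic number forces other oriented cycles. Cohen, Havet, Lochet and Nisse \cite{Cohen} showed that on its own it forces no subdivision of any given one, and they suggested that strong connectivity is the missing hypothesis.

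\begin{conjecture}[Cohen, Havet, Lochet and Nisse \cite{Cohen}]\label{conj}
For every oriented cycle $C$, all strongly connected digraphs of sufficiently large chromatic number contain a subdivision of $C$.
\end{conjecture}

They verified this for cycles with two blocks, which were first considered by Addario-Berry, Havet and Thomass\'e \cite{AHT}. Some cycles with four or six blocks are treated in \cite{AZ,AZA}.

For Hamiltonian digraphs the conjecture is known, and the question is how large the chromatic number has to be. Let $h(C)$ be the least integer such that every Hamiltonian digraph $D$ with $\chi(D)\ge h(C)$ contains a subdivision of $C$. If $C$ has order $n$, the complete digraph on $n-1$ vertices shows that $h(C)\ge n$.

\begin{theorem}[El Joubbeh \cite{ElJoubbeh}]
Every oriented cycle $C$ of order $n$ satisfies $h(C)\le 3n$.
\end{theorem}

\begin{theorem}[Alhakim and El Joubbeh \cite{AE}]\label{thm:AE}
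Every oriented cycle $C$ of order $n$ satisfies $h(C)\le 2n$. If $C$ is not directed, then every digraph with a directed Hamiltonian path and chromatic number at least $12n-5$ contains a subdivision of $C$.
\end{theorem}

Much more is known when $C$ has two blocks. Kim, Kim, Ma and Park \cite{Kim} obtained $h(C)\le n+1$ in this case, and the exact value was found recently.

\begin{theorem}[Zheng, Lu, Wang and Chen \cite{Zheng}]\label{thm:Z}
If $C$ is an oriented cycle of order $n\ge6$ with two blocks, then $h(C)=n$.
\end{theorem}

For general cycles, these results leave a gap of a factor of two.

\begin{problem}\label{prob}
What is the smallest constant $c$ such that $h(C)\le(c+o(1))n$ for all oriented cycles $C$ of order $n$?
\end{problem}

We show that the answer is $c=1$.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $n_0$ such that every oriented cycle $C$ of order $n\ge n_0$ satisfies $n\le h(C)\le(1+\eps)n$.
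\end{theorem}

When there are few blocks, the error term is explicit.

\begin{theorem}\label{thm:few}
If $C$ is an oriented cycle of order $n$ with $2b$ blocks, then $h(C)\le n+9(bn^2)^{1/3}+1$.
\end{theorem}

When no block is very long, a Hamiltonian path is enough.

\begin{theorem}\label{thm:trace}
For every $\eps>0$ there is $M$ with the following property. If $C$ is an oriented cycle of order $n$ whose blocks have length at most $n/M$, then every digraph with a directed Hamiltonian path and chromatic number at least $(1+\eps)n$ contains a subdivision of $C$.
\end{theorem}

Tournaments of order $n-1$ show that Theorem \ref{thm:trace} is asymptotically tight as well.

Theorems \ref{thm:main} and \ref{thm:trace} follow from a result on paths, for which we need some notation. From now on, $D$ is a digraph with a fixed directed Hamiltonian path $H$, and $G$ is its underlying graph. We name the vertices $1,\dots,N$ in the order of $H$. Every interval $[x,y]$ of vertices induces a digraph with its own Hamiltonian path. An arc of an oriented path is \emph{forward} or \emph{backward} according to whether it agrees with the direction of traversal. We write $H[x,y]$ for the subpath of $H$ traversed from $x$ to $y$. Its arcs are forward if $x<y$ and backward if $x>y$.

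A \emph{unit} is a pair $(k,\ell)$ of positive integers, and its \emph{size} is $k+\ell$. A \emph{pattern} is a nonempty sequence $\pi=(k_1,\ell_1)\cdots(k_b,\ell_b)$ of units, and $|\pi|$ is the sum of their sizes. We say that $D$ \emph{realizes} $\pi$ if it has an oriented path from $1$ to $N$ consisting, in this order, of at least $k_1$ forward arcs, at least $\ell_1$ backward arcs, \dots, at least $k_b$ forward arcs, at least $\ell_b$ backward arcs, and finally zero or more forward arcs. Let $\varphi(\pi)$ be the supremum of $\chi(D)$ over all $(D,H)$ that do not realize $\pi$.

\begin{theorem}\label{thm:pattern}
For every $\eps>0$ there is $c$ such that $\varphi(\pi)\le(1+\eps)|\pi|+c$ for every pattern $\pi$.
\end{theorem}

Our starting point is the method behind Theorem \ref{thm:Z}, which goes back to \cite{Kim}. There one passes from chromatic number to minimum degree, and joins directed subpaths of the Hamiltonian cycle by chords placed where the direction changes, so that the orientation of these chords is irrelevant. Each such chord wastes a vertex. This is negligible for long blocks, but it costs a constant factor for short ones. The new step is to show that, when short blocks cannot be found cheaply, almost all of the chromatic number lies on $O(|\pi|)$ vertices. On such a set, minimum degree lets us embed many blocks between two consecutive chords.

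Section \ref{sec:lemmas} collects the basic tools. Section \ref{sec:one} treats a single unit, Section \ref{sec:short} treats many short units, and Section \ref{sec:dense} contains the minimum degree argument. The theorems are proved in Section \ref{sec:proofs}.

\section{Some useful lemmas}\label{sec:lemmas}

The first lemma extends the joining lemmas of \cite[Section 2]{Zheng} to any number of blocks.

\begin{lemma}\label{lem:join}
Let $P_1,\dots,P_m$ be nontrivial oriented paths of $D$, disjoint from each other and from $[z,N]$. Suppose that $P_1$ starts at $1$, the last vertex of $P_i$ is adjacent to the first vertex of $P_{i+1}$ for $i<m$, and the last vertex of $P_m$ is adjacent to $z$. Suppose that the blocks of $P_1,\dots,P_m$, listed in order, are alternately forward and backward, beginning with a forward one, and have lengths at least $k_1,\ell_1,\dots,k_b,\ell_b$. Then $D$ realizes $(k_1,\ell_1)\cdots(k_b,\ell_b)$.
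\end{lemma}

\begin{proof}
Join $P_1,\dots,P_m,H[z,N]$, regarding $H[z,N]$ as a forward block even if it is trivial. Each joining edge lies between a forward and a backward block. Whatever its orientation, it lengthens one of the two.
\end{proof}

By convention, an empty interval realizes no pattern.

\begin{lemma}\label{lem:split}
Let $\pi=\pi_1\cdots\pi_p$ be a concatenation of patterns.
\begin{enumerate}
\item[(a)] If intervals $I_1,\dots,I_p$ realize $\pi_1,\dots,\pi_p$, respectively, and $\max I_i\le\min I_{i+1}$ for $i<p$, then $D$ realizes $\pi$.
\item[(b)] If $D$ does not realize $\pi$, then $V(D)$ has a partition into consecutive, possibly empty, intervals $I_1,\dots,I_p$ such that $I_i$ does not realize $\pi_i$ for any $i$.
\item[(c)] $\varphi(\pi)\le\varphi(\pi_1)+\dots+\varphi(\pi_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), connect the given paths to each other, and to $1$ and $N$, by forward subpaths of $H$.

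For (b), use induction on $p$. If $D$ does not realize $\pi_1$, take $I_1=V(D)$. Otherwise, let $v$ be the first vertex such that $[1,v]$ realizes $\pi_1$, and put $I_1=[1,v-1]$. By (a), $[v,N]$ does not realize $\pi_2\cdots\pi_p$, so the induction hypothesis applies to it.

For (c), color the intervals in (b) with disjoint sets of colors.
\end{proof}

We use the theorem of Erd\H{o}s and Szekeres \cite{ES} that every sequence of $m^2$ distinct numbers has a monotone subsequence of length $m$. We also need the following result.

\begin{theorem}[Bessy, Gon\c{c}alves and Reinald \cite{BGR}]\label{thm:BGR}
An oriented path of order $k$ with $b\ge2$ blocks is contained in every digraph of chromatic number at least $(b-1)(k-3)+3$, and hence in every digraph of chromatic number at least $bk$.
\end{theorem}

\section{Chromatic Number and One Unit}\label{sec:one}

Two edges $xy$ and $x'y'$ \emph{cross} if $x<x'<y<y'$. They form an \emph{$\ell$-crossing} if also $y-x'\ge\ell$. An ordered graph without crossing edges is outerplanar, so it is $2$-degenerate and $3$-colorable.

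Crossing chords, under the name of secant edges, are also the tool of \cite{ElJoubbeh}. We claim no novelty for the bound $3\ell$ below, which with Lemma \ref{lem:split} essentially recovers the bound $2n$ of Theorem \ref{thm:AE}. The second bound removes the factor $3$ for large $\ell$.

\begin{lemma}\label{lem:cross}
If a graph $F$ on an interval of integers has no $\ell$-crossing, then
\[
\chi(F)\le\min\{3\ell,\ \ell+14\ell^{2/3}\}.
\]
\end{lemma}

\begin{proof}
No two edges inside a residue class modulo $\ell$ cross, so $\chi(F)\le3\ell$. This also gives the second bound when $\ell\le7^3$. Let $a=\ell^{1/3}>7$, $q=\lceil a\rceil$ and $p=\lceil\ell/q^2\rceil+1$. Cut the interval into consecutive \emph{cells} of $q^2$ vertices, the last one possibly smaller. Divide the cells into $p$ classes according to their index modulo $p$. Vertices in different cells of one class differ by at least $\ell$. We show that each class can be colored with $q^2+7q$ colors.

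Fix a class. Let $R$ be the ordered graph on its cells in which two cells are adjacent if $F$ has an edge between them. Two crossing edges of $R$ would give an $\ell$-crossing, so $R$ is outerplanar. Also, two edges $xy$ and $x'y'$ between the same two cells with $y-x=y'-x'>0$ would form an $\ell$-crossing. Hence any two cells are joined by fewer than $2q^2$ edges.

List the cells so that each has at most two $R$-neighbors earlier in the list. Call a vertex \emph{special} if it has at least $4q$ neighbors in cells listed before its own. Each cell sends fewer than $4q^2$ edges to earlier cells, so it has at most $q$ special vertices. Since $\chi(R)\le3$, the special vertices can be colored with $3q$ colors. The other vertices can be colored greedily, cell by cell along the list, with $q^2+4q$ further colors. Therefore
\[
\chi(F)\le\Bigl(\frac{\ell}{q^2}+2\Bigr)(q^2+7q)\le\ell+7a^2+2(a+1)^2+14(a+1)\le\ell+14a^2.\qedhere
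\]
\end{proof}

\begin{theorem}\label{thm:unit}
If $D$ does not realize $(k,\ell)$, then deleting its first $k$ vertices leaves no $\ell$-crossing. Consequently,
\[
\varphi((k,\ell))\le k+\ell+14\ell^{2/3},\qquad\text{and}\qquad \varphi(\pi)\le3|\pi|\ \text{ for every pattern }\pi.
\]
\end{theorem}

\begin{proof}
Suppose that $xy$ and $x'y'$ form an $\ell$-crossing with $k<x<x'<y<y'$. Lemma \ref{lem:join}, applied to $H[1,x]$ and $H[y,x']$ with $z=y'$, shows that $D$ realizes $(k,\ell)$. The two bounds now follow from Lemmas \ref{lem:cross} and \ref{lem:split}(c).
\end{proof}

\section{Chromatic Number and Many Short Units}\label{sec:short}

Write $(L,L)^j$ for the pattern consisting of $j$ copies of $(L,L)$. The important feature of the next theorem is that the bound $6L$ does not depend on $j$. Its proof sorts chords into monotone families, a standard device that is used, for example, in \cite{BGS}.

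\begin{theorem}\label{thm:conc}
Let $j$ and $L$ be positive integers with $j$ odd. If $D$ does not realize $(L,L)^j$, then there is a set $X$ of at most $49j^7L^4$ vertices such that $\chi(G-X)\le6L$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split}(b), $V(D)$ splits into intervals $I_1,\dots,I_j$, none of which realizes $(L,L)$. Let $X_0$ consist of the first $L$ vertices of each interval, or the whole interval if it is shorter. By Theorem \ref{thm:unit} and Lemma \ref{lem:cross}, each $I_i\setminus X_0$ is $3L$-colorable.

Call a path $xyz$ of $G-X_0$ \emph{transversal} if $x<y<z$ and these vertices lie in three different intervals. Take a maximal family of disjoint transversal paths, and let $X$ be the union of $X_0$ and their vertex sets. In $G-X$, no vertex has neighbors both in an earlier and in a later interval. So the edges of $G-X$ between different intervals form a bipartite graph, and $\chi(G-X)\le2\cdot3L$.

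Put $m=2jL$. If the family has fewer than $j^3m^4$ members, then $|X|\le jL+3j^3m^4\le49j^7L^4$, as required. Suppose otherwise. Then $m^4$ members meet the same three intervals. Order them by their first vertices, apply the Erd\H{o}s--Szekeres theorem twice, and keep every $L$th of the resulting $m$ paths. We obtain paths $x_iy_iz_i$, $1\le i\le2j$, such that each of the sequences $(x_i)$, $(y_i)$, $(z_i)$ is monotone and its consecutive terms differ by at least $L$. Every $x_i$ exceeds $L$, since $x_i\notin X_0$. Reversing the indices if necessary, we are in one of three cases. In each of them we list subpaths of $H$, and the last one plays the role of $H[z,N]$ in Lemma \ref{lem:join}.

\medskip
\noindent\textbf{Case 1.} $(y_i)$ is decreasing and $(x_i)$ is increasing. Take
\[
H[1,x_1],\ H[y_1,y_2],\ H[x_2,x_3],\ H[y_3,y_4],\ \dots,\ H[y_{2j-1},y_{2j}],\ H[z_{2j},N].
\]

\noindent\textbf{Case 2.} $(y_i)$ is decreasing and $(z_i)$ is increasing. Take
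\[
H[1,x_1],\ H[y_1,y_2],\ H[z_2,z_3],\ H[y_3,y_4],\ \dots,\ H[y_{2j-1},y_{2j}],\ H[z_{2j},N].
\]

\noindent\textbf{Case 3.} All three sequences are increasing. Take
\[
H[1,x_2],\ H[y_2,y_1],\ H[z_1,z_4],\ H[y_4,y_3],\ H[x_3,x_6],\ \dots,\ H[y_{2j},y_{2j-1}],\ H[z_{2j-1},N].
\]
Here, for $i<j$, the path $H[y_{2i},y_{2i-1}]$ is followed by $H[z_{2i-1},z_{2i+2}]$ if $i$ is odd, and by $H[x_{2i-1},x_{2i+2}]$ if $i$ is even. As $j$ is odd, none of the earlier paths meets $[z_{2j-1},N]$.

\medskip
In every case the listed paths are disjoint, and each ends at a neighbor of the first vertex of the next. Apart from the last one, they are alternately forward and backward and have length at least $L$, and exactly $j$ of them are backward. By Lemma \ref{lem:join}, $D$ realizes $(L,L)^j$, a contradiction.
\end{proof}

\section{Minimum Degree and Small Vertex Sets}\label{sec:dense}

We next show that chromatic number carried by $O(|\pi|)$ vertices can be used with almost no loss. The random set in (5.4) below is a reservoir in the sense of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

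\begin{theorem}\label{thm:dense}
For $0<\eps\le1/8$ and $K\ge1$ there is $M$ with the following property. Let $\pi$ be a pattern with $|\pi|=t$ whose units have size at most $t/M$. If some $X\subseteq V(D)$ satisfies $|X|\le Kt$ and $\chi(G[X])\ge(1+8\eps)t$, then $D$ realizes $\pi$.
\end{theorem}

\begin{proof}
Let $\pi=(k_1,\ell_1)\cdots(k_b,\ell_b)$, and set
\[
r=\lceil K/\eps\rceil,\quad \theta=\frac{\eps}{4K},\quad \beta=\frac{\theta^2}{2K},\quad J=\lceil K/\beta\rceil+1,\quad s=\lceil1/\eps\rceil,\quad d=\max\{2s,J\}.
\]
We take $M$ large in terms of these constants. In particular, $M\ge16d^2r/(\eps\beta)$. Note that $b\ge M$ and $t\ge2M$. The proof proceeds through assertions (5.1)--(5.5).

\medskip
\noindent\textbf{(5.1)} There is a nonempty $W_0\subseteq X\setminus[1,k_1]$ such that $\delta(G[W_0])\ge(1+5\eps)t$ and $G[W_0]$ has no independent set of size $r$.

Delete from $X$ the vertices in $[1,k_1]$, of which there are at most $\eps t$. Then delete independent sets of size $r$ as long as possible. At most $Kt/r\le\eps t$ such sets are deleted, so what remains has chromatic number at least $(1+6\eps)t$. It therefore has an induced subgraph of minimum degree at least $(1+6\eps)t-1\ge(1+5\eps)t$.

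\medskip
\noindent\textbf{(5.2)} There is a nonempty $W\subseteq W_0$ with $\delta(G[W])\ge(1+4\eps)t$ such that, whenever $W$ is partitioned into two sets of size at least $t/2$, at least $\theta^2t^2$ edges join them.

Start with $W_0$. If the current set has a partition $(A,B)$ violating the last condition, delete $B$ and all vertices of $A$ with at least $\theta t$ neighbors in $B$. Fewer than $\theta t$ vertices of $A$ are deleted. So the new set is nonempty, and the minimum degree falls by at most $2\theta t$. Each step deletes at least $t/2$ vertices, so there are at most $2K$ steps. The total fall is at most $4K\theta t=\eps t$.

\medskip
For the rest of the proof, neighborhoods are taken in $G[W]$. Let $w=\min W$, $z=\max W$ and $Z=N(z)$. Define
\[
A_1=\{u\in W:|N(u)\cap Z|\ge\beta t\},\qquad A_{i+1}=A_i\cup\{u\in W:|N(u)\cap A_i|\ge\beta t\}.
\]

\noindent\textbf{(5.3)} $A_J=W$.

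We have $\sum_{u\in W}|N(u)\cap Z|\ge|Z|t$. The vertices outside $A_1$ contribute at most $K\beta t^2\le|Z|t/2$ to this sum, and hence $|A_1|\ge t/2$. If $|W\setminus A_i|<t/2$, then every vertex has at least $t/2$ neighbors in $A_i$, so $A_{i+1}=W$. Otherwise, (5.2) gives
\[
\theta^2t^2\le Kt\,|A_{i+1}\setminus A_i|+Kt\cdot\beta t,
\]
that is, $|A_{i+1}\setminus A_i|\ge\beta t$. Since $|W|\le Kt$, the assertion follows.

\medskip
Put $T(u)=N(u)\cap Z$ for $u\in A_1$, and $T(u)=N(u)\cap A_i$ for $u\in A_{i+1}\setminus A_i$. Then $|T(u)|\ge\beta t$ for every $u\in W$.

\medskip
\noindent\textbf{(5.4)} There is $R\subseteq W$ such that $|T(u)\cap R|\ge\eps\beta t/2$ and $|N(u)\setminus R|\ge(1+2\eps)t$ for all $u\in W$.

Put each vertex of $W$ into $R$ independently with probability $\eps$. The two expectations are at least $\eps\beta t$ and $(1-\eps)(1+4\eps)t\ge(1+5\eps/2)t$. Since $|W|\le Kt$ and $t$ is large, Chernoff's inequality and the union bound give (5.4).

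\medskip
Let $P$ be the oriented path whose blocks have lengths exactly $k_1,\ell_1,\dots,k_b,\ell_b$, the first being forward. A \emph{piece} is a subpath of $P$ formed by at most $d$ consecutive units, where the first block of $P$ is omitted. We only use pieces with at least two blocks.

\medskip
\noindent\textbf{(5.5)} If $S\subseteq W$ and $|S|\ge\eps\beta t/4$, then $D[S]$ contains a copy of any given piece.

A piece has at most $2d$ blocks and at most $dt/M+1\le2dt/M$ vertices. By (5.1), $\chi(G[S])\ge|S|/r\ge4d^2t/M$. So Theorem \ref{thm:BGR} applies.

\medskip
We now embed pieces one after another, disjointly, in $W\setminus\{w,z\}$. Let $u$ always denote the last vertex of the most recently embedded piece, with $u=w$ initially.

Divide the first $b-J$ units into pieces of between $s$ and $2s$ units. There are at most $t/(2s)$ such pieces, so they have at most $t+t/(2s)\le(1+\eps/2)t$ vertices in total. Embed each in turn among the unused vertices of $N(u)\setminus(R\cup\{w,z\})$. By (5.4), there are always at least $\eps t$ such vertices, so (5.5) applies.

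The last $J$ units are embedded in $R$. As long as $u\notin A_1$, embed the next single unit in $T(u)\cap R$. This decreases the least index $i$ with $u\in A_i$. By (5.3), we reach $u\in A_1$ after at most $J-1$ steps. Then embed all remaining units, as one piece, in $T(u)\cap R\subseteq Z$. In this phase, the vertices used in $R$, together with $w$ and $z$, number at most $Jt/M+J+2\le\eps\beta t/4$. So (5.4) and (5.5) allow every step.

The path $H[1,w]$ has length at least $k_1$ and meets $W$ only in $w$, while $[z,N]$ meets $W$ only in $z$. The first piece starts at a neighbor of $w$, each later piece starts at a neighbor of the end of its predecessor, and the last piece ends at a neighbor of $z$. By Lemma \ref{lem:join}, $D$ realizes $\pi$.
\end{proof}

Theorems \ref{thm:conc} and \ref{thm:dense} combine as follows.

\begin{lemma}\label{lem:mixed}
For $0<\eps\le1/8$ and a positive integer $L$ there is $M=M(\eps,L)$ with the following property. Let $\pi$ be a pattern with $|\pi|=t$ whose units have size at most $t/M$, and let $\mu$ be the total size of its units of size greater than $L$. Then $\varphi(\pi)\le(1+10\eps)t+15\mu$.
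\end{lemma}

\begin{proof}
Choose an odd integer $T\ge3L/\eps$, and put $K=49T^7L^4$. Let $M\ge6L/\eps$ be large enough for Theorem \ref{thm:dense}. Since $t\ge2M$, we have $12L\le\eps t$.

We cut $\pi$ into parts. Each unit of size greater than $L$ is a \emph{large} part by itself. The other units form at most $\mu/L+1$ maximal stretches. Cut each stretch into parts of exactly $T$ units and at most two further parts, each with an odd number of units less than $T$. Call these parts \emph{small}. Their number is at most $t/(2T)+2\mu/L+2$.

Suppose that $D$ does not realize $\pi$, and take the intervals given by Lemma \ref{lem:split}(b) for these parts. By Theorem \ref{thm:unit}, the intervals of the large parts can be colored with $3\mu$ colors in total. The interval of a small part with $j$ units does not realize $(L,L)^j$. By Theorem \ref{thm:conc}, it becomes $6L$-colorable after at most $K$ vertices are deleted. Let $X$ be the set of all deleted vertices. There are at most $t$ parts, so $|X|\le Kt$. Moreover,
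\[
\chi(G-X)\le3\mu+6L\Bigl(\frac{t}{2T}+\frac{2\mu}{L}+2\Bigr)\le15\mu+2\eps t.
\]
Theorem \ref{thm:dense} gives $\chi(G[X])<(1+8\eps)t$. Adding the two bounds proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:pattern}}\label{sec:proofs}

We begin with the three theorems on cycles, assuming Theorem \ref{thm:pattern}. A non-directed oriented cycle, traversed from a source in either direction, determines a pattern $\pi$ whose size is the order of the cycle.

\begin{proof}[\bfseries Proof of Theorems \ref{thm:main} and \ref{thm:few}]
If $C$ is directed, then a Hamiltonian cycle of a digraph with chromatic number at least $n$ is a subdivision of $C$. So let $C$ be non-directed, with pattern $\pi=(k_1,\ell_1)\cdots(k_b,\ell_b)$. Choose the direction of traversal so that $\sum_i\ell_i\le n/2$.

Let $D$ be Hamiltonian with $\chi(D)>\varphi(\pi)$, and obtain $H$ by removing the arc $(N,1)$ from a Hamiltonian cycle. Then $D$ has a path from $1$ to $N$ realizing $\pi$. Adding the arc $(N,1)$ merges its final forward arcs with its first block and gives a subdivision of $C$. Hence $h(C)\le\varphi(\pi)+1$.

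Theorem \ref{thm:main} now follows from Theorem \ref{thm:pattern}, applied with $\eps/2$. For Theorem \ref{thm:few}, use Lemma \ref{lem:split}(c), Theorem \ref{thm:unit} and concavity to get
\[
\varphi(\pi)\le n+14\sum_{i=1}^b\ell_i^{2/3}\le n+14b^{1/3}(n/2)^{2/3}\le n+9(bn^2)^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:trace}]
We may assume that $\eps\le1/8$ and prove the statement with $(1+11\eps)n$ in place of $(1+\eps)n$. Take $M\ge2/\eps^2$ large, so that $n\ge M$ is large too. Let $(k_1,\ell_1)\cdots(k_b,\ell_b)$ be a pattern of $C$, and put $m=\lceil\eps n\rceil$. Every unit has size at most $2n/M\le\eps m$. Cut the first $b-1$ units greedily into patterns $\pi_1,\dots,\pi_p$ of size at most $(1-\eps)m$. All but the last have size at least $(1-2\eps)m$, so
\[
(p+6)m\le\frac{n}{1-2\eps}+7m\le(1+11\eps)n\le\chi(G).
\]
By Theorem \ref{thm:pattern}, $\varphi(\pi_i)\le(1-\eps^2)m+c<m$ for every $i$.

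Partition $V(D)$ into consecutive intervals of chromatic number exactly $m$, except that the last may have smaller chromatic number. Let $R$ be the graph on these intervals in which two are adjacent if $G$ has an edge between them. Then $\chi(R)\ge\chi(G)/m\ge p+6$. So $R$ has a subgraph $R'$ of minimum degree at least $p+5$. List its intervals in their natural order as $I_1,I_2,\dots$.

Let $i$ be the least index such that $I_i$ has an $R'$-neighbor $I_a$ with $a\le i-3$. It exists because the last interval has such a neighbor. By minimality, $I_{i-1}$ has at most two earlier neighbors. Hence it has at least $p+3$ later ones, and one of them is $I_e$ with $e\ge i+p+2$. Choose edges $xw$ and $uz$ of $G$ with $x\in I_a$, $u\in I_{i-1}$, $w\in I_i$ and $z\in I_e$.

The intervals $I_{i+1},\dots,I_{i+p}$ realize $\pi_1,\dots,\pi_p$, respectively, and $|I_{i+p+1}|\ge m\ge k_b$. By Lemma \ref{lem:split}(a), $[w,z]$ contains a path $Q$ from $w$ to $z$ that realizes $\pi_1\cdots\pi_p$ and ends with at least $k_b$ forward arcs. The backward path $H[u,x]$ is disjoint from $Q$. It contains $I_{i-2}$ in its interior, so its length is at least $m\ge\ell_b$. In the cycle formed by $Q$, $zu$, $H[u,x]$ and $xw$, each of the two joining edges lies between a forward and a backward block. Thus this cycle is a subdivision of $C$.
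\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:pattern}]
We may assume that $\eps\le1/8$ and prove the bound with $28\eps$ in place of $\eps$. Put $p=\lceil1/\eps\rceil$ and $L_0=\lceil(14/\eps)^3\rceil$. For $0\le i<p$, let $M_i=M(\eps,L_i)$ be given by Lemma \ref{lem:mixed}, and choose an integer $L_{i+1}>L_i$ with
\[
\sum_{x=L_i}^{L_{i+1}-1}\frac1x\ge\frac{M_i}{\eps}.
\]
Set $c=3\max_{i<p}M_iL_{i+1}$. All these numbers depend only on $\eps$.

Let $|\pi|=n$. By averaging, there is $i<p$ such that the units with size in $(L_i,L_{i+1}]$ have total size at most $\eps n$. Let $u(x)$ be the number of units of size greater than $x$, so that $\sum_{x\ge0}u(x)=n$. By the choice of $L_{i+1}$, some integer $x$ with $L_i\le x<L_{i+1}$ satisfies
\[
M_i\,x\,u(x)\le\eps n.
\]
Cut $\pi$ into the $u(x)$ units of size greater than $x$ and at most $u(x)+1$ stretches of the other units. There are three kinds of parts.

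First, a single unit of size $m>x\ge L_0$ has $\varphi\le m+14m^{2/3}\le(1+\eps)m$ by Theorem \ref{thm:unit}.

Second, consider the stretches of size less than $M_ix$. By Theorem \ref{thm:unit}, their values of $\varphi$ sum to at most $3(u(x)+1)M_ix\le3\eps n+c$.

Third, a stretch of size $t\ge M_ix$ has all its units of size at most $x\le t/M_i$. By Lemma \ref{lem:mixed}, it has $\varphi\le(1+10\eps)t+15\mu$, where $\mu$ is the total size of its units with size in $(L_i,x]$. By the choice of $i$, these values of $\mu$ sum to at most $\eps n$.

Lemma \ref{lem:split}(c) now yields
\[
\varphi(\pi)\le(1+10\eps)n+15\eps n+3\eps n+c=(1+28\eps)n+c.\qedhere
\]
\end{proof}

\section{Concluding Remark}

Theorem \ref{thm:main} answers Problem \ref{prob}, but it does not give the exact value of $h(C)$. We have not been able to decide whether $h(C)=n$ for all oriented cycles of sufficiently large order $n$, as is the case for two blocks. Some lower bound on $n$ is needed, because a Hamiltonian tournament of order $5$ avoids the cycle with blocks of lengths $4$ and $1$ (see \cite{Kim,Zheng}). Our argument also adds up chromatic numbers of intervals, so, unlike that of \cite{Zheng}, it yields no bound on degeneracy. Finally, we do not know whether Theorem \ref{thm:trace} extends to all long non-directed cycles.

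\end{document}
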